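# A short proof that few vectors compute $p$-summing norms

Claude

*Autonomous unpublished manuscript*

**Abstract:** Johnson and Schechtman showed that the $p$-summing norm of an operator on an $n$-dimensional space is almost attained on about $n^{\max(1,p/2)}\log^3 n$ vectors. We give an elementary proof of their theorem, with one logarithm in place of three. The vectors come from a single random sample, and the main tool is Jensen's inequality.

## I. Introduction

By a theorem of Tomczak-Jaegermann [T-J], $n$ vectors determine the $2$-summing norm of an operator of rank $n$ up to a factor $\sqrt2$. For other exponents, $n$ should be the dimension of the domain. Szarek [Sz] showed that $n\log n$ vectors then determine the $1$-summing norm up to a constant. Johnson and Schechtman [JS, Theorem 3.2] proved that $\pi_p(u)\le(1+\epsilon)\pi_p^{(m)}(u)$ once $m$ exceeds $\epsilon^{-2}n^{\max(1,p/2)}$ by three logarithmic factors. Their proof combines Lewis's change of density, entropy estimates from [BLM], Dudley's theorem, and an iterated halving of nuclear factorizations.

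Later work sharpened the bounds. For $p>2$ and fixed $\epsilon$, Zvavitch [Zv] removed two logarithms. Pellegrino and Teixeira [PT] removed the last one by a long partial coloring argument, with $\epsilon^{-2-\sigma}$, $\sigma>0$, in place of $\epsilon^{-2}$. Results of this kind also follow from discretization theorems for subspaces of $L_p$, applied to the span of the sequences $(f(x_j))_j$, $f\in X^*$, and $(\|ux_j\|)_j$. For $p>2$ see [GR], [DKM] and [DK3]. For $p<2$, Dai and Kosov [DK1] show that $C\epsilon^{-2}n\log n$ independent samples suffice, using spaces of polynomials, a trace estimate and the Lieb–Tropp inequality. Weighted discretizations of linear size are in [RR] and [DK2].

Our aim is a simple proof. In Section III we obtain the theorem of [JS] with $m$ of order $\epsilon^{-2}n\log 2n$ for $1\le p\le2$, and $\epsilon^{-2}n^{p/2}\log(2n/\epsilon)$ for $p>2$. There are no covering numbers, chaining, matrix inequalities or iteration. Beyond elementary probability and convexity, we quote only John's theorem on the ellipsoid of maximal volume. Section IV contains complements, including a short way to remove the logarithm when $p\le2$. We do not recover the logarithm-free bound of [PT] for $p>2$.

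The method, set up in Section II, is to sample only bounded functions. For $p\le2$ we do not discretize any $L_p$ norm. We dominate $\|ux\|^p$ on the sample by a Pietsch function $h$, and use the fact that $e^{-h}$ is an average of cosines. For $p>2$ we write $|s|^p$ as an integral of indicator functions and blur them by Gaussian noise. By homogeneity, the blurring only multiplies $|s|^p$ by a constant, up to a negligible error.

The ingredients have a history. Proposition 2.1 is a standard PAC-Bayesian inequality (see [C]). It was applied to Gaussian perturbations of half-spaces in [LS] and [Mc], and to moments of random vectors in [Zh]. The representation of $e^{-h}$ by stable variables is classical [BDK], and bounded functions of stable projections are used to estimate $\ell_p$ norms in [I] and [KNW]. Sampling after a change of density goes back to [Sc].

## II. Preparations: a sampling inequality

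We write $|\cdot|$ for the Euclidean norm on $\mathbb R^n$ and $x(k)$ for the coordinates of $x$. Throughout, $\xi$ is a random vector with values in a finite set $\Omega\subset\mathbb R^n$, and $\xi_1,\dots,\xi_m$ are independent copies of $\xi$.

For a random vector $G$ in $\mathbb R^n$ with a strictly positive density $\rho$, put
$$I(w)=\mathbb E\log\frac{\rho(G)}{\rho(w+G)},\qquad w\in\mathbb R^n .$$
We use only Gaussian and Cauchy densities, for which this logarithm is integrable.

**Proposition 2.1.** *Let $\phi:\mathbb R^n\times\Omega\to[0,1]$ be Borel, put $\Phi(w,x)=\mathbb E\,\phi(w+G,x)$, and let $0<\lambda\le1$. There is a function $Z$ of $\xi_1,\dots,\xi_m$ with $\mathbb EZ\le0$ such that, for all $w\in\mathbb R^n$,*
$$\sum_{i=1}^m\Phi(w,\xi_i)\le(1+\lambda)m\,\mathbb E\,\Phi(w,\xi)+\frac{I(w)+Z}{\lambda}.$$

**Proof.** Put
$$D(y)=\lambda\sum_{i=1}^m\bigl[\phi(y,\xi_i)-(1+\lambda)\mathbb E\,\phi(y,\xi)\bigr],\qquad Z=\log\int e^{D(y)}\rho(y)\,dy .$$
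Since $e^{\lambda s}\le1+\lambda(1+\lambda)s$ for $0\le s\le1$, independence gives $\mathbb Ee^{D(y)}\le1$ for each $y$. Hence $\mathbb EZ\le\log\mathbb Ee^Z\le0$. Translating the integral by $w$ and applying Jensen's inequality, we get
$$Z=\log\mathbb E_G\Bigl[e^{D(w+G)}\frac{\rho(w+G)}{\rho(G)}\Bigr]\ge\mathbb E_GD(w+G)-I(w),$$
which is the assertion. ∎

Let $H_p$ be the set of finite convex combinations of the functions $x\mapsto|\langle v,x\rangle|^p$ with $|v|\le1$. Put $b(x)=n^{-2}\sum_k|x(k)|$.

**Corollary 2.2.** *Let $1\le p\le2$, $0<\lambda\le1$ and $m\ge6\lambda^{-2}n\log2n$. Let $a$ be a real function on $\Omega$, and suppose that $a\le1$ and $b\le1$ on $\Omega$. Then there are $z_1,\dots,z_m\in\Omega$ such that, for all $h\in H_p$,*
$$\mathbb E\,e^{a(\xi)-h(\xi)}\le\frac1m\sum_{i=1}^me^{a(z_i)-h(z_i)}+30\lambda .$$

**Proof.** Let $n^2G$ have independent standard Cauchy coordinates. Then
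$$\mathbb E\cos\langle w+G,x\rangle=e^{-b(x)}\cos\langle w,x\rangle,\qquad I(w)\le2\sum_k\log(1+n^2|w(k)|),$$
the latter because $1+(s+t)^2\le(1+s^2)(1+|t|)^2$. Apply Proposition 2.1 to
$$\phi(y,x)=\tfrac12\bigl(1-e^{a(x)+b(x)-2}\cos\langle y,x\rangle\bigr),$$
and fix a value $z_1,\dots,z_m$ of the sample at which $Z\le0$. Since $\Phi\le1$ and $2e^2<15$, we have for all $w$
$$\mathbb E\,e^{a(\xi)}\cos\langle w,\xi\rangle-\frac1m\sum_{i=1}^me^{a(z_i)}\cos\langle w,z_i\rangle\le15\Bigl(\lambda+\frac{I(w)}{\lambda m}\Bigr).\tag{1}$$

Let $h=\sum_l\nu_l|\langle v_l,\cdot\rangle|^p\in H_p$. Take independent symmetric $p$-stable variables $\theta_l$ with characteristic function $e^{-|s|^p}$, and put $F=\sum_l\nu_l^{1/p}\theta_lv_l$. Then
$$\mathbb E\cos\langle F,x\rangle=e^{-h(x)}.\tag{2}$$
Substitute $w=F$ in (1) and average over $F$. The corollary follows once we check that $\mathbb EI(F)\le6n\log2n$.

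Each coordinate $F(k)$ has characteristic function $e^{-\beta|s|^p}$ for some $0\le\beta\le1$, and $1-e^{-\beta|s|^p}\le|s|$. The truncation inequality for characteristic functions gives
$$\mathbb P(|F(k)|>t)\le\frac t2\int_{-2/t}^{2/t}\bigl(1-e^{-\beta|s|^p}\bigr)\,ds\le\frac2t .$$
So $\mathbb E\log(1+|F(k)|)\le\int_0^\infty\min(1,2/t)(1+t)^{-1}dt<2$, and $\mathbb EI(F)\le2n(2\log n+2)\le6n\log2n$. ∎

**Corollary 2.3.** *Let $2<p<\infty$ and $0<\lambda\le1$, and suppose that $\Omega$ consists of Euclidean unit vectors. Then, with $C_p=6\cdot2^pp/(p-2)$,*
$$\mathbb E\sup_{|v|\le1}\Bigl[\sum_{i=1}^m|\langle v,\xi_i\rangle|^p-(1+\lambda)m\,\mathbb E|\langle v,\xi\rangle|^p\Bigr]\le\frac{C_p\log2m}{\lambda}.$$

**Proof.** Let $\gamma$ be a centered Gaussian variable of variance $1/(8\log2m)$, so that $\mathbb P(|\gamma|>\frac12)\le1/(2m)$. Let the coordinates of $G$ be independent copies of $\gamma$, and let $\phi(y,x)$ be the indicator of $|\langle y,x\rangle|>1$. Then, for $x\in\Omega$,
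$$\Phi(w,x)=\mathbb P(|\langle w,x\rangle+\gamma|>1),\qquad I(w)=4|w|^2\log2m .$$
Consider the even function
$$q(s)=\int_0^2\mathbb P(|s/t+\gamma|>1)\,pt^{p-1}dt .$$
If $0\le s\le1$ and $|\gamma|\le\frac12$, then $|s/t+\gamma|>1$ exactly when $t<s/(1-\gamma)$, and $s/(1-\gamma)\le2$. By Fubini's theorem,
$$c|s|^p\le q(s)\le c|s|^p+\frac{2^p}{2m}\quad(|s|\le1),\qquad c=\mathbb E\bigl[(1-\gamma)^{-p}1_{\{|\gamma|\le1/2\}}\bigr].\tag{3}$$
Here $c\ge\frac12$, because $(1-\gamma)^{-p}\ge1+p\gamma$ and $\gamma$ is symmetric.

For $|v|\le1$, apply Proposition 2.1 with $w=v/t$ and integrate against $pt^{p-1}dt$ over $0<t<2$. The term $I(v/t)$ is integrable because $p>2$, and we obtain
$$\sum_{i=1}^mq(\langle v,\xi_i\rangle)\le(1+\lambda)m\,\mathbb E\,q(\langle v,\xi\rangle)+\frac{2^p}{\lambda}\Bigl(\frac p{p-2}\log2m+Z\Bigr).$$
By (3), the supremum in the statement is at most
$$\frac{2^p}{c}\Bigl(1+\frac{p\log2m}{(p-2)\lambda}+\frac Z\lambda\Bigr).$$
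Take expectations, and use $\mathbb EZ\le0$ and $1\le2\log2m$. ∎

## III. Computing $p$-summing norms

For an operator $u:X\to Y$, $\pi_p^{(m)}(u)$ is the least constant $C$ such that
$$\sum_{i=1}^m\|uz_i\|^p\le C^p\sup_{f\in B_{X^*}}\sum_{i=1}^m|f(z_i)|^p$$
for all $z_1,\dots,z_m\in X$, and $\pi_p(u)=\sup_m\pi_p^{(m)}(u)$. Scalars are real here; the complex case is treated in Section IV.

Let $\dim X=n$. John's theorem [B, Theorem 3.1] identifies $X$ with $\mathbb R^n$ in such a way that $\|x\|\le|x|$ and
$$|x|^2=\sum_lc_l\langle v_l,x\rangle^2$$
for some $v_l\in B_{X^*}$ and $c_l>0$ with $\sum_lc_l=n$. We use these coordinates. In particular, $|f|\le1$ for every $f\in B_{X^*}$.

Both parts of the next proposition are classical. The second is Pietsch's domination argument [P], restricted to $m$ points.

**Proposition 3.1.** *Let $1\le p<\infty$.*

*(i) If $\sum_j|f(x_j)|^p\le1$ for all $f\in B_{X^*}$, then $\sum_j|x_j|^p\le n^{\max(1,p/2)}$.*

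*(ii) If $\pi_p^{(m)}(u)\le1$ and $z_1,\dots,z_m\in X$, then some convex combination $h$ of the functions $|f(\cdot)|^p$, $f\in B_{X^*}$, satisfies $h(z_i)\ge\|uz_i\|^p$ for all $i$.*

**Proof.** (i) For $p\ge2$, convexity gives $|x|^p\le n^{p/2-1}\sum_lc_l|\langle v_l,x\rangle|^p$. For $p\le2$, the bound $|\langle v_l,x\rangle|\le|x|$ gives $|x|^p\le\sum_lc_l|\langle v_l,x\rangle|^p$. Sum over $x=x_j$.

(ii) Otherwise the compact convex hull of $\{(|f(z_i)|^p)_{i\le m}:f\in B_{X^*}\}$ misses the orthant $\{s\in\mathbb R^m:s_i\ge\|uz_i\|^p\text{ for all }i\}$. Strict separation gives $\alpha_i\ge0$ with
$$\sup_{f\in B_{X^*}}\sum_i\alpha_i|f(z_i)|^p<\sum_i\alpha_i\|uz_i\|^p .$$
The vectors $\alpha_i^{1/p}z_i$ then contradict $\pi_p^{(m)}(u)\le1$. ∎

**Theorem 3.2.** *Let $u:X\to Y$ be a linear operator with $\dim X\le n$, and let $0<\epsilon\le1$. Then*
$$\pi_p(u)\le(1+\epsilon)\pi_p^{(m)}(u)$$
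*in each of the following cases:*

*(i) $1\le p\le2$ and $m\ge K\epsilon^{-2}n\log2n$, where $K$ is an absolute constant;*

*(ii) $2<p<\infty$ and $m\ge K_p\epsilon^{-2}n^{p/2}\log(2n/\epsilon)$, where $K_p$ depends only on $p$.*

**Proof.** We may assume that $\dim X=n$ and $\pi_p^{(m)}(u)=1$. Let $x_1,\dots,x_N$ be nonzero vectors with $\sum_j|f(x_j)|^p\le1$ for all $f\in B_{X^*}$. Put $a(x)=\|ux\|^p$ and $S=\sum_ja(x_j)$. It suffices to prove $S\le1+\epsilon$, so assume $S>1$.

Given weights $t_j>0$ with sum $T$, let $\xi$ take the value $t_j^{-1/p}x_j$ with probability $t_j/T$. Whatever the weights,
$$\mathbb E\,a(\xi)=S/T,\qquad\mathbb E|f(\xi)|^p\le1/T\quad(f\in B_{X^*}).\tag{4}$$

(i) Take $t_j=a(x_j)+b(x_j)^p$, so that $a(\xi)\le1$ and $b(\xi)\le1$. Since $b(x)\le|x|/n$, Proposition 3.1(i) gives $T\le S+1$. Put $\lambda=\epsilon/90$ and $K=6\cdot90^2$. Choose $z_1,\dots,z_m$ by Corollary 2.2, and then choose $h$ by Proposition 3.1(ii). Thus $h\in H_p$, $h(z_i)\ge a(z_i)$ for all $i$, and $\mathbb Eh(\xi)\le1/T$ by (4). Using $1+s\le e^s$, we get
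$$1+\frac{S-1}{S+1}\le1+\mathbb E\bigl(a(\xi)-h(\xi)\bigr)\le\mathbb E\,e^{a(\xi)-h(\xi)}\le1+\frac\epsilon3 .$$
Hence $S\le(3+\epsilon)/(3-\epsilon)\le1+\epsilon$.

(ii) Take $t_j=|x_j|^p$, so that $|\xi|=1$ and $T\le n^{p/2}$. By the definition of $\pi_p^{(m)}$, Corollary 2.3 and (4),
$$\frac{mS}T=\mathbb E\sum_{i=1}^m\|u\xi_i\|^p\le\mathbb E\sup_{f\in B_{X^*}}\sum_{i=1}^m|f(\xi_i)|^p\le\frac{(1+\lambda)m}T+\frac{C_p\log2m}\lambda .$$
Therefore, for every $0<\lambda\le1$,
$$S\le1+\lambda+\frac{C_pn^{p/2}\log2m}{\lambda m}.\tag{5}$$
Take $\lambda=\epsilon/2$ and put $A=4C_p\epsilon^{-2}n^{p/2}$. Then $S\le1+\epsilon$ provided $m/\log2m\ge A$. This holds when $m\ge2A\log2A$, which follows from the hypothesis for a suitable $K_p$. ∎

**Remark.** The hypotheses of [JS, Theorem 3.2] are
$$m\ge K\kappa\epsilon^{-2}n(\log n)^{(6-p)/2}\bigl(\log(\kappa\epsilon^{-2}n)\bigr)^{p/2}\qquad(1<p<2),$$
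where $\kappa=(p-1)^{(p-2)/2}\ge1$, and
$$m\ge K_p\epsilon^{-2}n^{p/2}(\log n)^2\log(\epsilon^{-2}n^{p/2})\qquad(2<p<\infty).$$
For $n\ge2$ they imply (i) and (ii) respectively, after adjusting the constants. For $n=1$ one vector suffices. Part (i) also contains Szarek's theorem for $p=1$.

## IV. Examples and concluding remarks

**Sharpness and the range of $\epsilon$.** Always $\pi_p^{(m)}(u)\le m^{1/p}\|u\|$. The identity of $\ell_\infty^n$ has $\pi_p\ge n^{1/p}$, and that of $\ell_2^n$ has $\pi_p\ge c_p\sqrt n$. So, as is well known, the powers of $n$ in Theorem 3.2 cannot be lowered.

The theorem in [JS] is stated for $\epsilon>0$, but for $p<2$ an upper bound on $\epsilon$ has to be understood. Indeed, for $\epsilon=n^{1/4}$ it would allow $m=O(\sqrt n\log^3n)$, which fails for the identity of $\ell_\infty^n$.

For $p>2$ our proof also covers $\epsilon>1$. The bound $S\le\sum_j|x_j|^p\le n^{p/2}$ settles $\epsilon\ge\sqrt n$. If $1<\epsilon<\sqrt n$, then $\epsilon^{-2}n^{p/2}\ge2^{p/2-1}>1$, so the hypothesis of [JS] with $K_p$ large gives $m/\log2m\ge C_p\epsilon^{-2}n^{p/2}$. Now (5) with $\lambda=1$ yields $S\le2+\epsilon^2\le(1+\epsilon)^p$.

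**Complex scalars.** Apply John's theorem to the underlying real space, of dimension $2n$. Proposition 3.1 holds with the same proof and $2n$ in place of $n$.

For $p\le2$ we now have $h=\sum_l\nu_l|f_l(\cdot)|^p$ with complex $f_l\in B_{X^*}$. Take independent rotation invariant complex stable variables, with $\mathbb E\cos\operatorname{Re}(z\theta_l)=e^{-|z|^p}$, and put $F=\operatorname{Re}\sum_l\nu_l^{1/p}\theta_lf_l$. Then (2) holds and $h(x)\le|x|^p$, which is all that the proof of Corollary 2.2 uses.

For $p>2$, the average of $|\operatorname{Re}(\omega z)|^p$ over $|\omega|=1$ is a constant multiple of $|z|^p$. Averaging the bracket in Corollary 2.3 over $v=\operatorname{Re}(\omega f)$ gives the estimate needed for (5), with a different $C_p$.

**The constant as $p\downarrow2$.** Our $C_p$ contains the factor $1/(p-2)$. The theorem of [JS] places no restriction on $K_p$, but one of its spare factors $\log n$ is enough to keep $K_p$ bounded near $2$.

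Let $2<p\le3$ and $\tau=n^{-p/2}$. In the proof of Corollary 2.3, replace $\lambda$ by $\lambda\tau/t$ when $\lambda\tau\le t<\tau$, and use only $\Phi\le1$ when $t<\lambda\tau$. Apart from terms of nonpositive mean, the levels $t<\tau$ then contribute an error of at most
$$\int_0^\tau\Bigl(\frac{\lambda\tau m}t+\frac{4\log2m}{\lambda\tau t}\Bigr)pt^{p-1}dt\le2\lambda\tau m+\frac{8\log2m}\lambda .$$
For the other levels, $\int_\tau^2t^{p-3}dt\le2\log(2/\tau)$. So (5) becomes $S\le1+5\lambda+Cn^{p/2}(\log2n)(\log2m)/(\lambda m)$ with $C$ absolute.

**Removing the logarithm for $p\le2$.** One can replace Corollary 2.2 by the Vapnik–Chervonenkis theorem in its sharp form [V, Theorem 8.3.23], whose proof does use chaining. It says that, over a class of sets of VC dimension $d\ge1$, the expected maximal difference between probabilities and empirical frequencies in $m$ trials is at most $C\sqrt{d/m}$. (Compare [Me], where VC estimates are used for truncated $L_p$ norms.) For fixed $p$ the bound below also follows from [RR] or [DK2] when $1\le p<2$, in the latter case with an extra factor $(p-1)^{-2}$.

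**Proposition 4.1.** *In Theorem 3.2(i) it suffices that $m\ge K\epsilon^{-2}n$, with $K$ absolute.*

**Proof.** Start as in the proof of Theorem 3.2, discard the $x_j$ with $ux_j=0$, and take $t_j=a(x_j)$. Then $T=S$ and $a(\xi)=1$.

Half-spaces in $\mathbb R^n$ have VC dimension $n+1$. Hence there are values $z_1,\dots,z_m$ of $\xi$ whose empirical distribution agrees with the law of $\xi$ within $\delta=C'\sqrt{n/m}$ on every slab $\{x:|\langle w,x\rangle|\le t\}$. Integrating over level sets gives, for all $w$,
$$\mathbb E\,e^{-\langle w,\xi\rangle^2/2}\le\frac1m\sum_{i=1}^me^{-\langle w,z_i\rangle^2/2}+\delta .$$

Choose $h$ by Proposition 3.1(ii), so that $h(z_i)\ge1$ and $\mathbb Eh(\xi)\le1/S$. Let $g$ be standard Gaussian and put $\psi(s)=\mathbb Ee^{-s|g|^p}$, a convex decreasing function. With $F$ as in (2) and independent of $g$,
$$\mathbb Ee^{-\langle F,x\rangle^2/2}=\mathbb E\cos\langle F,gx\rangle=\psi(h(x)).$$
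Substituting $w=F$ and averaging, we obtain
$$\psi(1/S)\le\mathbb E\,\psi(h(\xi))\le\frac1m\sum_{i=1}^m\psi(h(z_i))+\delta\le\psi(1)+\delta .$$
By convexity, $(1-1/S)|\psi'(1)|\le\delta$. Since $|\psi'(1)|\ge e^{-4}\,\mathbb P(1\le|g|\le2)$, this gives $S\le1+\epsilon$ when $K$ is large enough. ∎
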